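\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,tikz-cd,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\BTT}{\textsf{BTT}}
\newcommand{\To}{\Rightarrow}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\wl}{\mathbin{\vartriangleleft}}
\newcommand{\wrr}{\mathbin{\vartriangleright}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\can}{\mathsf{can}}
\newcommand{\base}{\mathsf{base}}
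\newcommand{\map}[2]{\mathsf{map}\,#1\,#2}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\SubI}{\mathsf{Sub_I}}
\newcommand{\SubC}{\mathsf{Sub_C}}
\newcommand{\STmI}{\mathsf{STm_I}}
\newcommand{\STmC}{\mathsf{STm_C}}

\title{Bicategorical type theory: soundness by erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ahrens, North, and Van der Weide
that their bicategorical type theory can be interpreted in every weak
comprehension bicategory. We attach to each term a square that relates it
to the term obtained by erasing its substitutions. One lifting lemma for
squares constructs all the operations on terms and reductions required by
the substitution rules. The same lemma shows that an equation holds
whenever it holds after erasure. This verifies the equations for
substitution simultaneously, including the naturality and trifunctor laws
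that the original presentation leaves unwritten.
\end{abstract}

\noindent\textbf{Keywords:} directed type theory; comprehension
bicategory; explicit substitution; coherence

\section{Introduction}

Directed type theories have reductions between terms that need not be
invertible. \citet{ANW23} introduce comprehension bicategories as models
of such theories in dimension two, together with a language \BTT. Their
main theorem is that \BTT{} is sound for every weak comprehension
bicategory. In this work we give a simpler proof of that theorem, with the
same hypotheses and the same interpretation of the judgments.

\subsection{Substitution and Erasure}

The difficulty of the theorem lies in substitution. In \BTT, substitution
is functorial only up to specified terms. These terms are coherent only up
to specified reductions, and the reductions satisfy many equations. One of
the shortest is the rule \textsf{sub-pres-lunitor}:
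\[
 \ell_{t[s]}\equiv(\SubI\wrr t[s])\bullet\SubC\bullet\ell_t[s].
\]
The original proof treats this equation as a sample. It reduces it to two
identities, proves one of them by a chain of eleven equalities, and
indicates that the other equations are handled similarly.

Suppose that we erase every $[s]$ and replace $\SubI$ and $\SubC$ by
identities. What remains is $\ell_t=\ell_t$. We show that this is a valid
method of proof for every equation about substitution. There are three
ingredients.
\begin{enumerate}[label=\bfseries I\arabic*:,leftmargin=*]
\item A notion of \emph{square}, which has a substituted term as its left
  side and the erased term as its right side.
\item A \emph{lifting lemma}, by which a reduction between right sides
  determines the reduction between left sides.
\item An \emph{induction}, which shows that the value of every reduction
  is the lift of its erasure.
\end{enumerate}
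The induction has four cases and does not refer to the equations of \BTT.
After erasure, each equation is an instance of coherence or naturality for
the associators and unitors of a single bicategory.

\subsection{Foundations}

Apart from elementary category theory, we use only the coherence theorem
for bicategories. From \citet{ANW23} we take definitions and inference
rules, but no results. We assume neither strictness, splitness, nor
univalence. All choices are supplied by the given cleavings, so neither
the axiom of choice nor excluded middle is needed. The proof has not been
checked in a proof assistant.

\subsection{Synopsis}

Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:prelim} recalls the semantic definitions.
Section~\ref{sec:squares} constructs fibers and squares.
Section~\ref{sec:syntax} recalls the rules of \BTT, and
Section~\ref{sec:sound} proves them sound. Section~\ref{sec:var} treats
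the other variances.

\section{Related Work}\label{sec:related}

\subsection{Comprehension Bicategories and Fibered Bicategories}

The soundness theorem is due to \citet{ANW22,ANW23}. Their proof
\citep[Section~9]{ANW23} proceeds rule by rule, and omits the verification
of several equations. It constructs terms by pushing forward and then
factoring through a cartesian 1-cell, and it proves equations by
uniqueness of factorizations. Our Lemma~\ref{lem:lift} uses these same
ideas. \citet{NWAN25} develop a one-dimensional counterpart of \BTT.

Building on \citet{Hermida99} and \citet{Bakovic},
\citet[Section~3.3]{Buckley14} establishes a Grothendieck construction for
fibered bicategories, with some of the longer calculations omitted. Up to
duality, the trihomomorphism that he associates to a fibration is the
structure described by the substitution rules. That result contains the
difficulty we wish to remove, and we do not use it. Our squares and their
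composition come from lax comma constructions; see \citet{Gray74} and
\citet[Section~4.3]{Buckley14}.

\subsection{Coherence of Coercions}

\citet{Curien93} makes the isomorphisms of substitution explicit in
one-dimensional dependent type theory, and proves their coherence by
rewriting. Forgetting those isomorphisms leads back to the ordinary
syntax. \citet{CGH14} reprove the coherence theorem by a comparison with a
split model. \citet{Reynolds00} proves coherence of subtyping coercions by
a logical relation between a typed and an untyped semantics. Our induction
follows his pattern: two values are equal because both are related to the
same erased value.

\paragraph{Summary}
The theorem, the universal properties, and the idea of erasing coercions
are known. Our contribution is to combine them into one argument that
covers all the substitution rules of \BTT. We know of no earlier proof of
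this kind.

\section{Preliminaries}\label{sec:prelim}

We compose in diagrammatic order. We write $f\cdot g$ for composition of
1-cells, $\bullet$ for vertical composition, and $\wl,\wrr$ for
whiskering. The unitors and associator are $\ell_f:1\cdot f\To f$,
$r_f:f\cdot1\To f$, and $\alpha:f\cdot(g\cdot h)\To(f\cdot g)\cdot h$.

A \textbf{word} is a formal bracketed composite of 1-cells, called its
letters, and of formal identities. A \textbf{canonical} 2-cell between two
words is the value of a formal composite of whiskered associators,
unitors, and their inverses that leads from one word to the other.

\begin{theorem}[Coherence; \citealp{MP85}]\label{thm:coh}
Between two parallel words with the same letters in the same order there
is exactly one canonical 2-cell $\can$. It is invertible and natural in
the letters.
\end{theorem}

Let $\D$ be a displayed bicategory over $\B$ \citep{AFMVW21}. We write
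$\E$ for its total bicategory and $p:\E\to\B$ for the projection, which
preserves all the bicategorical structure strictly. A cell of $\E$
\emph{lies over} its image under $p$. A 1-cell is \textbf{vertical} if it
lies over some $1_\Gamma$, and a 2-cell is vertical if it lies over some
$1_{1_\Gamma}$.

\begin{notation}
In $\E$ and in $\B$ we calculate with \emph{paths} of 1-cells. A 2-cell
between paths is a 2-cell between their left-bracketed composites, the
composite of an empty path being an identity. By Theorem~\ref{thm:coh},
paths form a strict 2-category, on which $p$ acts as a strict 2-functor.
Juxtaposition denotes concatenation, whiskering, and horizontal
composition in this 2-category. We suppress the canonical 2-cells between
the paths $f\cdot g$ and $fg$, and between $1$ and the empty path.
\end{notation}

\begin{definition}
A 1-cell $f:Y\to T$ of $\E$ is \textbf{cartesian} if, for each object $X$:
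\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item for each $h:pX\to pY$ and each $g:X\to T$ over $h\cdot pf$, we are
  given $u:X\to Y$ over $h$ and an invertible 2-cell $u\cdot f\To g$ over
  the identity;
\item for all $u,u':X\to Y$ and $\delta:pu\To pu'$, whiskering with $f$ is
  a bijection from the 2-cells $u\To u'$ over $\delta$ to the 2-cells
  $u\cdot f\To u'\cdot f$ over $\delta\wrr pf$.
\end{enumerate}
A 2-cell $\varphi:f\To g$ is \textbf{opcartesian} if every 2-cell
$f\To g'$ over a composite $p\varphi\bullet\delta$ equals
$\varphi\bullet\xi$ for a unique $\xi$ over $\delta$.
\end{definition}

Condition (C2) is the second clause in the definition of
\citet[Section~4]{ANW23}, applied to the lifts $(u,1)$ and $(u',1)$. As
for any functor, invertible 2-cells are opcartesian, opcartesian 2-cells
are closed under $\bullet$, and an opcartesian 2-cell over an invertible
one is invertible.

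\begin{definition}[\citealp{ANW23}]\label{def:wcb}
A \textbf{weak comprehension bicategory} is a displayed bicategory $\D$
over $\B$ with the following data and property.
\begin{enumerate}
\item For $s:\Delta\to\Gamma$ and $T$ over $\Gamma$, there is a chosen
  cartesian $L_s(T):T[s]\to T$ over $s$.
\item For $f$ over $s$ and $\rho:s\To s'$, there is a chosen opcartesian
  2-cell out of $f$ over $\rho$.
\item Whiskering on either side preserves opcartesian 2-cells.
\item There is a given displayed pseudofunctor
  $\chi:\D\to\B^{\downarrow}$ over the identity of $\B$.
\end{enumerate}
\end{definition}

Here $\B^\downarrow$ consists of arrows and squares commuting up to
isomorphism, displayed by their codomains. Thus $\chi$ provides a
pseudofunctor $K:\E\to\B$, with constraints $K^0_T:1\To K1_T$ and
$K^2_{f,g}:Kf\,Kg\To K(f\cdot g)$. It also provides 1-cells
$\pi_T:KT\to pT$, and invertible 2-cells
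$\gamma_f:\pi_S\,pf\To Kf\,\pi_T$ for $f:S\to T$. For $\theta:f\To f'$
and $g:T\to U$ these satisfy
\begin{align}
 \gamma_f\bullet(K\theta\,\pi_T)&=(\pi_S\,p\theta)\bullet\gamma_{f'},
   \label{eq:chi1}\\
 \gamma_{1_T}&=K^0_T\,\pi_T,\label{eq:chi2}\\
 \gamma_{f\cdot g}&=(\gamma_f\,pg)\bullet(Kf\,\gamma_g)
   \bullet(K^2_{f,g}\,\pi_U).\label{eq:chi3}
\end{align}
From now on we fix a weak comprehension bicategory.

\section{Fibers and Squares}\label{sec:squares}

\subsection{Fibers}

A composite of vertical 1-cells lies over $1_\Gamma\cdot1_\Gamma$, so it
has to be corrected before it is vertical again.

\begin{problem}\label{prob:fiber}
To make the objects over $\Gamma$ and the vertical cells between them into
a bicategory $\D_\Gamma$ whose inclusion into $\E$ is a pseudofunctor.
\end{problem}

\begin{construction}[for Problem~\ref{prob:fiber}]\label{con:fiber}
Identities and vertical composition are those of $\E$. For composable
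vertical 1-cells $t,u$, let $m_{t,u}:tu\To t\odot u$ be the chosen
opcartesian lift of $\ell_{1_\Gamma}$. It is invertible. Define horizontal
composition, and hence whiskering, and the constraints of $\D_\Gamma$ by
\begin{equation}\label{eq:fiber}
\begin{gathered}
 \tau\odot\omega:=m^{-1}\bullet\tau\omega\bullet m,\qquad
 \ell_t:=m_{1,t}^{-1}\bullet\can,\qquad
 r_t:=m_{t,1}^{-1}\bullet\can,\\
 \alpha_{t,u,v}:=m_{t,u\odot v}^{-1}\bullet t\,m_{u,v}^{-1}
   \bullet m_{t,u}\,v\bullet m_{t\odot u,v}.
\end{gathered}
\end{equation}
Each of these lies over a canonical 2-cell $1_\Gamma\To1_\Gamma$, so it is
vertical. For each word, iterating $m$ gives an isomorphism from its value
under $\cdot$ to its value under $\odot$. By \eqref{eq:fiber}, conjugation
by these isomorphisms takes horizontal composites, unitors, and
associators of $\E$ to those of $\D_\Gamma$. Each bicategory law of
$\D_\Gamma$ is therefore a conjugate of the same law of $\E$. Finally,
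the equations \eqref{eq:fiber} are the pseudofunctor laws for the
inclusion, with compositor $m$ and trivial identitor.\qed
\end{construction}

\subsection{Squares}

\begin{definition}
A \textbf{chain} is a possibly empty path of cartesian 1-cells. Let
$c:X\to S$ and $d:Y\to T$ be chains, with $X,Y$ over $\Delta$ and $S,T$
over $\Gamma$. A \textbf{square} $x=(u,t,\varphi):c\to d$ consists of
vertical 1-cells $u$ and $t$, its \emph{left} and \emph{right sides}, and
an opcartesian 2-cell $\varphi:ct\To ud$.
\[
\begin{tikzcd}[column sep=large]
 X\ar[r,"c"]\ar[d,"u"'] &
 S\ar[d,"t"]\ar[dl,Rightarrow,shorten <=10pt,shorten >=10pt,"\varphi"']\\
 Y\ar[r,"d"'] & T
\end{tikzcd}
\]
Its \textbf{base} is $p\varphi$, regarded as a 2-cell
$\base(x):pc\To pd$. Given another square $x'=(u',t',\varphi'):c\to d$ and
vertical 2-cells $\sigma:u\To u'$ and $\tau:t\To t'$, we write
$(\sigma,\tau):x\To x'$, and call the pair \textbf{related}, if
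\begin{equation}\label{eq:rel}
 c\tau\bullet\varphi'=\varphi\bullet\sigma d.
\end{equation}
\end{definition}

The next lemma is the only place where (C1) and (C2) are used.

\begin{lemma}[Lifting]\label{lem:lift}
Let $c$ and $d$ be as above.
\begin{enumerate}[label=(\alph*)]
\item From a vertical $t:S\to T$ and a 2-cell $\rho:pc\To pd$ we can
  construct a square $c\to d$ with right side $t$ and base $\rho$.
\item Given squares $x,x':c\to d$ and a vertical 2-cell $\tau$ between
  their right sides, there is at most one $\sigma$ with
  $(\sigma,\tau):x\To x'$. There is one if $\base(x)=\base(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d_1\cdots d_n$.

(a) Regard $\rho$ as a 2-cell from $p(ct)$ to the left-bracketed composite
of $1_\Delta,pd_1,\dots,pd_n$, and lift it to an opcartesian $ct\To g$.
Applying (C1) to $d_n,\dots,d_1$ in turn gives a vertical $u$ and an
isomorphism $g\To ud$ over the identity. Let $\varphi$ be the composite
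$ct\To g\To ud$.

(b) Applying $p$ to \eqref{eq:rel} shows that the bases agree whenever a
related pair exists, so we may assume that they agree. Then
$c\tau\bullet\varphi'$ and $\varphi$ lie over the same 2-cell. Hence
$c\tau\bullet\varphi'=\varphi\bullet\xi$ for a unique $\xi:ud\To u'd$ over
the identity. By $n$ applications of (C2), $\xi=\sigma d$ for a unique
vertical $\sigma$.
\end{proof}

Squares can be pasted in two directions. For $x=(u,t,\varphi):c\to d$,
$y=(v,w,\psi):d\to e$, and $z=(t,q,\zeta):c'\to d'$, put
\begin{align*}
 x\odot y&:=(u\odot v,\ t\odot w,\
   c\,m_{t,w}^{-1}\bullet\varphi w\bullet u\psi\bullet m_{u,v}\,e)
   &&:c\to e,\\
 x*z&:=(u,\ q,\ c\zeta\bullet\varphi d')&&:cc'\to dd'.
\end{align*}
These are squares by Definition~\ref{def:wcb}(3). We also have a square
$1_c:=(1_X,1_S,\can):c\to c$, and a square $\langle t\rangle:=(t,t,1_t)$
between empty chains. Both have identity base. Since $m$ lies over a
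canonical 2-cell,
\begin{equation}\label{eq:base}
 \base(x\odot y)=\base(x)\bullet\base(y),\qquad
 \base(x*z)=\base(x)\,\base(z).
\end{equation}

\begin{lemma}[Pasting]\label{lem:paste}
The following hold whenever they are well typed.
\begin{enumerate}[label=(\alph*)]
\item The operation $*$ is associative with units $\langle t\rangle$, and
 \[
  1_c*1_{c'}=1_{cc'},\qquad
  (x\odot x')*(z\odot z')=(x*z)\odot(x'*z').
 \]
\item Related pairs are closed under identities, inverses, $\bullet$, and
 $\odot$, taken componentwise in the two fibers. Moreover,
 \[
  (\ell,\ell):1_c\odot x\To x,\quad (r,r):x\odot1_d\To x,\quad
  (\alpha,\alpha):x\odot(y\odot y')\To(x\odot y)\odot y'.
 \]
\item If $(\sigma,\tau):x\To x'$ and $(\tau,\omega):z\To z'$, then
 $(\sigma,\omega):x*z\To x'*z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give the components of a primed square primed names.

(a) Associativity and the unit laws follow from the formula for $*$, since
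paths form a strict 2-category. Both $1_c*1_{c'}$ and $1_{cc'}$ are filled
by canonical 2-cells. For the last equation, let $x':d\to e$ and
$z':d'\to e'$. On the left, $m_{t,t'}$ cancels against its inverse. After
removing the outer factors $cc'm_{q,q'}^{-1}$ and $m_{u,u'}ee'$, the two
sides are
\[
 c\zeta q'\bullet ct\zeta'\bullet\varphi t'e'\bullet u\varphi'e'
 \quad\text{and}\quad
 c\zeta q'\bullet\varphi d'q'\bullet ud\zeta'\bullet u\varphi'e'.
\]
They agree by interchange of the two middle factors.

(b) Equation \eqref{eq:rel} also makes sense when the sides of the squares
are arbitrary paths and $\sigma,\tau$ are arbitrary 2-cells. In this
generality it holds for identities and is preserved by $\bullet$ and by
inverses. Put $x;y:=(uv,tw,\varphi w\bullet u\psi)$. This operation is
associative, and the $1_c$ are units for it up to the pair $(\can,\can)$.
If $(\sigma,\tau):x\To x'$ and $(\nu,\omega):y\To y'$, then
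\[
 c\tau\omega\bullet\varphi'w'\bullet u'\psi'
 =\varphi w\bullet\sigma d\omega\bullet u'\psi'
 =\varphi w\bullet u\psi\bullet\sigma\nu e,
\]
so $(\sigma\nu,\tau\omega):x;y\To x';y'$. The definition of $x\odot y$
says that $(m,m):x;y\To x\odot y$. The formulas \eqref{eq:fiber} build all
the required pairs from these ones.

(c) We have
$cc'\omega\bullet c\zeta'\bullet\varphi'd'
 =c\zeta\bullet c\tau d'\bullet\varphi'd'
 =c\zeta\bullet\varphi d'\bullet\sigma dd'$.
\end{proof}

\section{The Type Theory \BTT}\label{sec:syntax}

We recall the rules of \citet[Section~8]{ANW23}. Figure numbers and rule
names refer to that paper.

\subsection{Judgments and Basic Rules}

The theory has contexts $\Gamma$, substitutions $s:\Delta\to\Gamma$, and
reductions $\rho:s\red s'$ between substitutions. In each context it has
types $T$, terms $\Gamma\mid S\vdash t:T$, which we write $t:S\to T$, and
reductions $\tau:t\red t'$ between terms. Both kinds of reduction have an
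equality judgment $\equiv$, which is a congruence. Figure~1 gives the
contexts the operations and laws of a bicategory. Figure~2 does the same
for the types in each context. Composition of terms is written by
juxtaposition and associates to the left.

\subsection{Comprehension Structure}

Figure~3 gives the operations and laws of a pseudofunctor $\Gamma.(-)$
from types in $\Gamma$ to contexts. Its invertible constraints are
$\chi^{\mathsf{id}}:\Gamma.1_T\red1$ and
$\chi^{\mathsf{comp}}:(\Gamma.t)(\Gamma.u)\red\Gamma.(tu)$. The figure
also gives projections $\pi_T:\Gamma.T\to\Gamma$ and invertible reductions
$c_{\Gamma.t}:\pi_S\red(\Gamma.t)\pi_T$, subject to
\begin{equation}\label{eq:compr}
\begin{gathered}
 c_{\Gamma.t}\bullet(\Gamma.\tau\wrr\pi)\equiv c_{\Gamma.t'},\qquad
 c_{\Gamma.1}\bullet(\chi^{\mathsf{id}}\wrr\pi)\bullet\ell\equiv1,\\
 c_{\Gamma.t}\bullet(\Gamma.t\wl c_{\Gamma.u})\bullet\alpha
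  \bullet(\chi^{\mathsf{comp}}\wrr\pi)\equiv c_{\Gamma.(tu)}.
\end{gathered}
\end{equation}

\subsection{Substitution Structure}

Figures~4--9 introduce three kinds of operation. First, a substitution
$s:\Delta\to\Gamma$ takes types, terms, and reductions in $\Gamma$ to
\[
 T[s],\qquad t[s]:S[s]\to T[s],\qquad \tau[s]:t[s]\red t'[s]
\]
in $\Delta$. Second, there are terms that we call \textbf{coercions}:
\[
 \ii(T):T[1_\Gamma]\to T,\qquad
 \jj_{s,s'}(T):T[s'][s]\to T[s\cdot s'],\qquad
 \map T\rho:T[s]\to T[s']\quad(\rho:s\red s'),
\]
and $\ii^{-1},\jj^{-1}$ in the opposite directions. Here $\ii$ and $\jj$
abbreviate $\mathsf{sub_{id}}$ and $\mathsf{sub_{comp}}$. Third, there are
the \textbf{structural reductions} $P\red P'$ of Table~\ref{tab}, each
with an inverse $P'\red P$, which we also call structural. The last two
columns of the table are explained in Section~\ref{sec:reductions}.

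\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Rule & $P\red P'$ & $|P|\red|P'|$ & Base\\
\midrule
\textsf{sub-pres-id} & $\SubI:1_{T[s]}\red 1_T[s]$ & $1\red1$ & $1$\\
\textsf{sub-pres-comp} & $\SubC:t[s]\,u[s]\red(tu)[s]$
  & $tu\red tu$ & $1$\\
\textsf{sub-id} & $\ii\,\ii^{-1}\red1$ and $\ii^{-1}\ii\red1$
  & $11\red1$ & $1$\\
\textsf{sub-comp} & $\jj\,\jj^{-1}\red1$ and $\jj^{-1}\jj\red1$
  & $11\red1$ & $1$\\
\textsf{tm-sub-id} & $\STmI:\ii^{-1}\,t[1]\,\ii\red t$
  & $1t1\red t$ & $1$\\
\textsf{tm-sub-comp} & $\STmC:\jj^{-1}\,t[s'][s]\,\jj\red t[s\cdot s']$
  & $1t1\red t$ & $1$\\
\textsf{rew-tm} & $\map t\rho:t[s]\,(\map T\rho)\red(\map S\rho)\,t[s']$
  & $t1\red1t$ & $\rho$\\
\textsf{map-id} & $\map T{1_s}\red1_{T[s]}$ & $1\red1$ & $1$\\
\textsf{map-comp}
  & $\map T{(\rho\bullet\rho')}\red(\map T\rho)(\map T{\rho'})$
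  & $1\red11$ & $\rho\bullet\rho'$\\
\textsf{map-lwhisker}
  & $\map T{(s\wl\rho)}\red\jj^{-1}\,(\map T\rho)[s]\,\jj$
  & $1\red111$ & $s\rho$\\
\textsf{map-rwhisker}
  & $\map T{(\rho\wrr s)}\red\jj^{-1}\,(\map{T[s]}\rho)\,\jj$
  & $1\red111$ & $\rho s$\\
\textsf{sub-comp-map-id-r}
  & $\jj_{1,s}\,(\map T{\ell_s})\red\ii(T[s])$ & $11\red1$ & $\can$\\
\textsf{sub-comp-map-id-l}
  & $\jj_{s,1}\,(\map T{r_s})\red\ii(T)[s]$ & $11\red1$ & $\can$\\
\textsf{sub-comp-map-assoc}
  & $\jj_{s',s''}[s]\;\jj_{s,s'\cdot s''}\,(\map T\alpha)
     \red\jj_{s,s'}\;\jj_{s\cdot s',s''}$ & $111\red11$ & $\can$\\
\bottomrule
\end{tabular}
\caption{The structural reductions of \BTT}\label{tab}
\end{table}

We divide the equations into two groups.
\begin{enumerate}[label=\bfseries E\arabic*:,leftmargin=*]
\item Six equations contain a variable $\tau$ for a reduction between
terms:
\begin{align*}
 (\tau\bullet\tau')[s]&\equiv\tau[s]\bullet\tau'[s]
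   &&\textsf{sub-red-pres-comp}\\
 \SubC\bullet(t\wl\tau)[s]&\equiv(t[s]\wl\tau[s])\bullet\SubC
   &&\textsf{sub-pres-lwhisker}\\
 \SubC\bullet(\tau\wrr u)[s]&\equiv(\tau[s]\wrr u[s])\bullet\SubC
   &&\textsf{sub-pres-rwhisker}\\
 \STmI\bullet\tau&\equiv(\ii^{-1}\wl\tau[1]\wrr\ii)\bullet\STmI
   &&\textsf{sub-red-id}\\
 \STmC\bullet\tau[s\cdot s']
   &\equiv(\jj^{-1}\wl\tau[s'][s]\wrr\jj)\bullet\STmC
   &&\textsf{sub-red-comp}\\
 \map t\rho\bullet(\map S\rho\wl\tau[s'])
   &\equiv(\tau[s]\wrr\map T\rho)\bullet\map{t'}\rho
   &&\textsf{rew-red}
\end{align*}
\item The other equations contain no such variable, although they may
contain variables $\rho$ for reductions between substitutions. They are:
\begin{itemize}
\item the remaining pseudofunctor laws for $(-)[s]$, namely
 \textsf{sub-red-pres-id}, \textsf{sub-pres-lunitor},
 \textsf{sub-pres-runitor}, and \textsf{sub-pres-assoc};
\item the laws for $\STmI$, $\STmC$, and $\map t\rho$ at an identity term
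 and at a composite term, namely \textsf{sub-id-pres-id},
 \textsf{sub-id-pres-comp}, \textsf{sub-comp-id}, \textsf{sub-comp-comp},
 \textsf{rew-pres-id}, and \textsf{rew-pres-comp};
\item the inverse laws for the structural reductions, and the triangle
 laws for $\ii$ and $\jj$.
\end{itemize}
We add to this group the laws that \citet{ANW23} mention without writing
them out: the naturality (modification) laws for Figures~8 and~9, and the
trifunctor axioms.
\end{enumerate}
We will not need the exact form of the equations in E2, since we prove
\emph{every} well-typed equation of this kind. Note that in each rule of
Figures~4--9, the variables for types, terms, and reductions between terms
all belong to one context.

\begin{remark}
A few of the printed rules contain slips, which we correct as their types
require. For instance, \textsf{sub-id-pres-id} has $\SubI$ where its
inverse is needed. Also, the first two rules of Figure~9 compose $s$ with
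an identity in the order opposite to that of \textsf{sub-comp};
Table~\ref{tab} shows the well-typed versions.
\end{remark}

\section{Soundness: Interpretation by Erasure}\label{sec:sound}

We read the judgments as \citet{ANW23} do. Contexts, substitutions, and
their reductions are the cells of $\B$. Types, terms, and reductions in
context $\Gamma$ are the objects over $\Gamma$, the 1-cells over
$1_\Gamma$, and the 2-cells over $1_{1_\Gamma}$. The judgment $\equiv$ is
equality, so it is a congruence. To give an interpretation is to realize
each operation of \BTT{} on these data and to verify each equation. For
Figure~1 this is done by the bicategory $\B$, and for Figure~2 by the
bicategories $\D_\Gamma$.

\subsection{Comprehension}\label{sec:comprehension}

Let $\Gamma.(-)$ be the composite of the pseudofunctors $\D_\Gamma\to\E$
and $K$. Thus $\chi^{\mathsf{id}}=(K^0)^{-1}$ and
$\chi^{\mathsf{comp}}=K^2\bullet Km$. The projections are the $\pi_T$, and
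$c_{\Gamma.t}:=r^{-1}\bullet\gamma_t$. The first two equations of
\eqref{eq:compr} are then \eqref{eq:chi1} and \eqref{eq:chi2}. By
\eqref{eq:chi3}, the left side of the third is
$\gamma_{t\cdot u}\bullet(Km_{t,u}\,\pi)$, with canonical 2-cells
suppressed. By \eqref{eq:chi1} this is $\gamma_{t\odot u}$, because
$pm_{t,u}$ is canonical. This interprets Figure~3.

\subsection{Types and Terms}\label{sec:terms}

To erase substitutions we must remember how a cell was built.

\begin{definition}
The \textbf{expressions with root $\Gamma$} are the formal types, terms,
and reductions between terms that are generated freely as follows. Each
cell of $\D_\Gamma$ is an \textbf{atom} in context $\Gamma$, whose source
and target are again atoms. We may apply the operations of Figure~2,
substitution, coercions, and structural reductions. The parameters $s$ and
$\rho$ of these operations are actual cells of $\B$. Sources and targets
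must match as expressions.
\end{definition}

The \textbf{erasure} of a type expression $A=T[s_1]\cdots[s_n]$ is the
atom $|A|:=T$. The erasure of a term expression is a word in $\D_\Gamma$:
\[
 |t|:=t,\qquad |1_A|:=1_{|A|},\qquad |ab|:=|a|\odot|b|,\qquad
 |a[s]|:=|a|,\qquad |k(A)|:=1_{|A|},
\]
where $t$ is an atom and $k$ is any coercion. We write $\sem{-}$ for the
value of an expression under the operations that we now define.

We interpret $T[s]$ by the global cleaving. Every type expression $A$ then
has a chain $\widehat A:\sem A\to|A|$. It is empty if $A$ is an atom, and
$\widehat{A[s]}:=L_s(\sem A)\,\widehat A$.

For atoms $T$ and $t:S\to T$ with any root, Lemma~\ref{lem:lift}(a) gives
the following squares.
\begin{itemize}
\item A square $Q_s(t):L_s(S)\to L_s(T)$ with right side $t$ and base
 $1_s$.
\item For each coercion $k(T):A\to A'$, a square
 $Q_k(T):\widehat A\to\widehat{A'}$ with right side $1_T$. For
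 $\map T\rho$ its base is $\rho$. For $\ii^{\pm1}$ and $\jj^{\pm1}$ the
 paths $p\widehat A$ and $p\widehat{A'}$ have the same composite, and the
 base is the identity.
\end{itemize}
We interpret $t[s]$ and $k(T)$ as the left sides of these squares.

To each term expression $a:A\to A'$ we now attach a square
$\widehat a:\widehat A\to\widehat{A'}$:
\begin{gather*}
 \widehat t:=\langle t\rangle,\qquad
 \widehat{1_A}:=1_{\widehat A},\qquad
 \widehat{ab}:=\widehat a\odot\widehat b,\\
 \widehat{a[s]}:=Q_s(\sem a)*\widehat a,\qquad
 \widehat{k(A)}:=Q_k(\sem A)*1_{\widehat A}.
\end{gather*}
By induction, its left side is $\sem a$ and its right side is the value of
$|a|$.

We need to know how these squares behave when variables are instantiated.
Let $P$ be a term built by the operations above from type and term
variables in a context $\Delta$. Its erasure $|P|$ is a word in the term
variables. Let $\vec a$ assign to the variables expressions in context
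$\Delta$ with root $\Gamma$. Then $P(\vec a)$ is an expression with root
$\Gamma$. Using the values $\sem{\vec a}$ as atoms instead gives an
expression $P(\sem{\vec a})$ with root $\Delta$ and the same value. Write
$|P|(\widehat{\vec a})$ for the result of evaluating the word $|P|$ on the
chains and squares of $\vec a$, using $\odot$ and the squares $1_c$.

\begin{lemma}\label{lem:inst}
$\widehat{P(\vec a)}=\widehat{P(\sem{\vec a})}*|P|(\widehat{\vec a})$.
\end{lemma}

\begin{proof}
For a type $C=X[s_1]\cdots[s_n]$ with $X$ a variable, the chain of $C(A)$
is the chain of $C(\sem A)$ followed by $\widehat A$. Now use induction on
$P$ and Lemma~\ref{lem:paste}(a). The case of a variable is the unit law
$\widehat a=\langle\sem a\rangle*\widehat a$. The case of an identity is
$1_{cc'}=1_c*1_{c'}$. The case of a composite is the interchange of
$\odot$ and $*$. The case $P_0[s]$ follows from the case $P_0$ by pasting
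the same square $Q_s$ on the left of both sides and using associativity.
In the same way the case $k(C)$ follows from the case $1_C$ by pasting
$Q_k$.
\end{proof}

\subsection{Reductions}\label{sec:reductions}

By Lemma~\ref{lem:lift}(b), we may interpret $\tau[s]$ as the unique
2-cell such that
\begin{equation}\label{eq:subred}
 (\tau[s],\tau):Q_s(t)\To Q_s(t').
\end{equation}

Next let $\kappa:P\red P'$ be a structural reduction whose arguments are
atoms. The words $|P|$ and $|P'|$ are shown in Table~\ref{tab}. They have
the same letters in the same order, so there is a 2-cell
$\can:|P|\To|P'|$. The squares $\widehat P$ and $\widehat{P'}$ also have
the same base, shown in the last column. To check this, use
\eqref{eq:base}: composition of terms composes bases, $[s]$ whiskers the
base by $s$ on the left, $\map A\rho$ contributes $\rho$ whiskered by
$p\widehat A$ on the right, and everything else contributes a canonical
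2-cell. By Lemma~\ref{lem:lift}(b), we may therefore interpret $\kappa$ as
the unique 2-cell such that
\begin{equation}\label{eq:struct}
 (\sem\kappa,\can):\widehat P\To\widehat{P'}.
\end{equation}
All the operations of \BTT{} are now interpreted.

\subsection{Equations}

The \textbf{erasure} of a reduction expression $\theta:a\red b$ with root
$\Gamma$ is a 2-cell $|\theta|:|a|\To|b|$ of $\D_\Gamma$. Erasure fixes
atoms and commutes with the operations of Figure~2. We put
$|\theta[s]|:=|\theta|$, and a structural reduction erases to $\can$.

\begin{proposition}[Erasure]\label{prop:erase}
Every reduction expression $\theta:a\red b$ satisfies
\[
 (\sem\theta,|\theta|):\widehat a\To\widehat b.
\]
Consequently, if $\theta,\theta':a\red b$ and $|\theta|=|\theta'|$, then
$\sem\theta=\sem{\theta'}$.
\end{proposition}

\begin{proof}
The second claim follows from the first by the uniqueness in
Lemma~\ref{lem:lift}(b). We prove the first by induction on $\theta$.

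\emph{Atoms.} Equation \eqref{eq:rel} for
$(\tau,\tau):\langle t\rangle\To\langle t'\rangle$ reads $\tau=\tau$.

\emph{Operations of Figure~2.} These are covered by
Lemma~\ref{lem:paste}(b).

\emph{Substitution.} By \eqref{eq:subred} we have
$(\sem\theta[s],\sem\theta):Q_s(\sem a)\To Q_s(\sem b)$. Paste this with
the pair $(\sem\theta,|\theta|)$ of the induction hypothesis, using
Lemma~\ref{lem:paste}(c).

\emph{Structural reductions.} Consider
$\kappa(\vec a):P(\vec a)\red P'(\vec a)$. Fix a formal composite of
whiskered associators, unitors, and inverses from $|P|$ to $|P'|$. Let
$\can_{\sem{\vec a}}$ and $\can_{|\vec a|}$ be its values at
$\sem{\vec a}$ and at $|\vec a|$. By \eqref{eq:struct} and by
Lemma~\ref{lem:paste}(b), respectively,
\begin{align*}
 (\sem{\kappa(\vec a)},\can_{\sem{\vec a}})
   &:\widehat{P(\sem{\vec a})}\To\widehat{P'(\sem{\vec a})},\\
 (\can_{\sem{\vec a}},\can_{|\vec a|})
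   &:|P|(\widehat{\vec a})\To|P'|(\widehat{\vec a}).
\end{align*}
Lemmas~\ref{lem:paste}(c) and~\ref{lem:inst} now give
$(\sem{\kappa(\vec a)},\can_{|\vec a|}):
\widehat{P(\vec a)}\To\widehat{P'(\vec a)}$, and $\can_{|\vec a|}$ is the
erasure of $\kappa(\vec a)$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Every weak comprehension bicategory carries an interpretation of \BTT.
The interpretation also validates the naturality and trifunctor laws
included in E2.
\end{theorem}

\begin{proof}
Only the equations E1 and E2 remain. Take an instance of one of them, and
regard the values of its variables for types, terms, and reductions
between terms as atoms. Its two sides become parallel reduction
expressions with a common root $\Gamma$. By
Proposition~\ref{prop:erase}, it suffices to compare their erasures.

In E2 no reduction atom occurs. Both erasures are therefore canonical
2-cells of $\D_\Gamma$ between the same two words, and they agree by
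Theorem~\ref{thm:coh}.

In the first three equations of E1, both sides erase to
$\tau\bullet\tau'$, to $t\wl\tau$, and to $\tau\wrr u$, respectively. The
fourth and fifth erase to
$\can\bullet\tau=(1\wl\tau\wrr1)\bullet\can$, and the sixth erases to
$\can\bullet(1\wl\tau)=(\tau\wrr1)\bullet\can$. These hold by naturality
of the unitors.
\end{proof}

\section{Variations}\label{sec:var}

\citet{ANW23} also consider two other variances, and the proof applies to
both.
\begin{enumerate}[label=\bfseries V\arabic*:,leftmargin=*]
\item \textbf{Contravariant.} With a local cleaving in place of the local
 opcleaving, apply Theorem~\ref{thm:sound} after reversing the 2-cells of
 $\B$ and $\E$ and inverting $\gamma$. The coercion $\map T\rho$ then
 goes in the opposite direction.
\item \textbf{Isovariant.} With only a local isocleaving, restrict
 $\map T\rho$ to invertible $\rho$, and require the 2-cell of a square to
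 be invertible. The argument is unchanged, since invertible 2-cells are
 opcartesian and are preserved by whiskering.
\end{enumerate}

\section{Conclusion}

We have derived the soundness of \BTT{} from a lifting lemma, the rules
for pasting squares, and an induction on expressions. The argument also
gives a coherence statement: any two parallel reduction expressions
without reduction atoms have the same value. Further equations between
such expressions can therefore be added to \BTT{} without a new soundness
proof. We have not addressed completeness or type formers.

\begin{thebibliography}{99}

\bibitem[Ahrens et~al.(2021)]{AFMVW21}
B.~Ahrens, D.~Frumin, M.~Maggesi, N.~Veltri, and N.~van der Weide.
Bicategories in univalent foundations.
\emph{Mathematical Structures in Computer Science} 31(10):1232--1269,
2021.

\bibitem[Ahrens et~al.(2022)]{ANW22}
B.~Ahrens, P.~R. North, and N.~van der Weide.
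Semantics for two-dimensional type theory.
In \emph{Proceedings of LICS}, 2022.

\bibitem[Ahrens et~al.(2023)]{ANW23}
B.~Ahrens, P.~R. North, and N.~van der Weide.
Bicategorical type theory: semantics and syntax.
\emph{Mathematical Structures in Computer Science} 33, 2023.
arXiv:2201.10662.

\bibitem[Bakovi\'c(2012)]{Bakovic}
I.~Bakovi\'c. Fibrations of bicategories. Preprint.

\bibitem[Buckley(2014)]{Buckley14}
M.~Buckley. Fibred 2-categories and bicategories.
\emph{Journal of Pure and Applied Algebra} 218(6):1034--1074, 2014.
arXiv:1212.6283.

\bibitem[Curien(1993)]{Curien93}
P.-L. Curien. Substitution up to isomorphism.
\emph{Fundamenta Informaticae} 19:51--86, 1993.

\bibitem[Curien et~al.(2014)]{CGH14}
P.-L. Curien, R.~Garner, and M.~Hofmann.
Revisiting the categorical interpretation of dependent type theory.
\emph{Theoretical Computer Science} 546:99--119, 2014.

\bibitem[Gray(1974)]{Gray74}
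J.~W. Gray. \emph{Formal Category Theory: Adjointness for 2-Categories}.
Lecture Notes in Mathematics 391. Springer, 1974.

\bibitem[Hermida(1999)]{Hermida99}
C.~Hermida. Some properties of Fib as a fibred 2-category.
\emph{Journal of Pure and Applied Algebra} 134:83--109, 1999.

\bibitem[Mac~Lane and Par\'e(1985)]{MP85}
S.~Mac~Lane and R.~Par\'e.
Coherence for bicategories and indexed categories.
\emph{Journal of Pure and Applied Algebra} 37:59--80, 1985.

\bibitem[Najmaei et~al.(2025)]{NWAN25}
N.~Najmaei, N.~van der Weide, B.~Ahrens, and P.~R. North.
From semantics to syntax: a type theory for comprehension categories.
arXiv:2503.10868, 2025.

\bibitem[Reynolds(2000)]{Reynolds00}
J.~C. Reynolds.
The meaning of types: from intrinsic to extrinsic semantics.
BRICS Report RS-00-32, University of Aarhus, 2000.

\end{thebibliography}
\end{document}
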